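\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\mathrm{id}}

\title{The Staircase Locus Has Dimension at Most One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the size of the set of symplectic four-manifolds whose ellipsoid embedding function has an infinite staircase. Part~1 translates the problem into the geometry of a rational surface with a nodal anticanonical curve. Part~2 finds rulings with small fibers at every scale, and counts them by following the monodromy of an integral affine structure across cuts. Among convex toric domains with $n$ negative weights, or $n$-fold blow-ups of $\CP^2$, those with an infinite staircase lie, up to scale, in a closed set of Hausdorff dimension at most one, whatever $n$ is. This set is the locus where the accumulation point is unobstructed, and its dimension is exactly one for $n\geq5$. In particular, almost every target has no infinite staircase.
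\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in quantitative symplectic geometry is to decide which ellipsoids embed in a given symplectic four-manifold $X$. The answer is recorded by the \emph{ellipsoid embedding function}
\[
c_X(a)=\inf\{\lambda \mid E(1,a)\text{ embeds symplectically in }\lambda X\},\qquad a\geq1,
\]
which is said to have an \emph{infinite staircase} if it fails to be smooth at infinitely many points. McDuff and Schlenk~\cite{MS} found the first staircase, for the ball. This paper shows that staircases are rare in a strong sense: however many parameters the target has, they occupy a set of dimension at most one.

The targets that we consider are convex toric domains of finite type, closed toric four-manifolds and blow-ups of $\CP^2$. Each has a weight vector $\omega=(b;b_1,\dots,b_n)$. Cristofaro-Gardiner, Holm, Mandini and Pires~\cite{CGHMP} proved that a staircase can accumulate only at one explicit number $a(\omega)$, and only if the ellipsoid of eccentricity $a(\omega)$ fully fills the target. We write $U_n$ for the set of weight vectors, up to scale, that pass this test (see Definition~\ref{def:U}). It is a subset of an $n$-dimensional space.

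Staircases are now known to be abundant. Usher~\cite{Usher} and Farley et al.~\cite{Farley} found infinitely many among polydisks, and Cristofaro-Gardiner, Magill and McDuff~\cite{CGMM} found examples of arbitrarily high complexity. For $n=1$ there is a full classification, due to Bertozzi et al.~\cite{BHM}, Magill, McDuff and Weiler~\cite{MMW} and Magill, Pires and Weiler~\cite{MPW}: the set $U_1$ is nowhere dense, and it contains Cantor sets of staircases. This evidence has led to the expectation that targets with a staircase are highly non-generic in general (cf.~\cite{MPW}). The proofs for $n=1$ rest on an explicit list of the obstructing classes. Already for $n=2$ the obstructed regions appear to overlap (cf.\ \cite[Section~1.3]{MPW}), and we know of no earlier bound on the measure or dimension of $U_n$ for $n\geq2$.

Our main results are the following. Dimension always means Hausdorff dimension.
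\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item For every $n$, the set $U_n$ has dimension at most $1$. For $n\geq5$ its dimension is exactly $1$ (see Theorem~\ref{thm:main} and Example~\ref{ex:curve}).
\item Outside an explicit, locally finite family of curves, which is empty for $n\leq4$, the accumulation points of the elements of $U_n$ form a set of dimension at most $\frac12$ (see Theorem~\ref{thm:main}).
\item The elements of $U_n$ with a given accumulation point form a set of dimension $0$ (see Theorem~\ref{thm:main}).
\item For every $n\geq1$, there is an open set of weight vectors, of full Lebesgue measure, none of which belongs to a target with an infinite staircase (see Corollary~\ref{cor:generic}).
\end{enumerate}

Result (D) confirms the expectation above, and Result (A) strengthens it to codimension at least $n-1$. These statements resemble the theorem of Birman and Series~\cite{BS} that simple geodesics on a hyperbolic surface are sparse, although that theorem is not used. They are of a different kind from the conjecture of~\cite{CGHMP} on rational weights, which concerns a countable set and is not addressed here. Two points are left open: we do not compute the dimension of $U_n$ for $1\leq n\leq4$, and the sharpness in (A) is proved for $U_n$ rather than for its subset of actual staircases.

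The method has a parallel in the work of Hohloch, Sabatini, Sepe and Symington~\cite{HSSS} on faithful semitoric systems, which builds on Symington~\cite{Sym} and V\~u Ng\d{o}c~\cite{VN}. There, the integral affine base of a system is cut open so that each focus-focus point is recorded by a shear across a cut, and the system is studied one subsystem at a time. We use similar shears for the complement of a filling ellipsoid. At each scale this complement has a ruling with small fibers, and the multiplicities in a fiber are governed by at most $n+2$ shears. We divide the shears into those of the current scale and those of much earlier scales. The monodromy of the earlier ones then confines the current scale to a conic, unless it is trivial, and trivial monodromy produces the curves in (B).

We carry this out on algebraic surfaces, so no theorem of~\cite{HSSS} is needed as an input. The passage from almost-toric bases to anticanonical pairs is well known (cf.\ Gross, Hacking and Keel~\cite{GHK} and Friedman~\cite{Fr}). Almost-toric diagrams were brought to the staircase problem by Casals and Vianna~\cite{CV} and in~\cite{CGHMP}, and their relation to full fillings at the accumulation point is the subject of Magill~\cite{Mag}. The use of blow-ups at the node of an anticanonical curve follows McDuff and Siegel~\cite{McSi}.

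\medskip
\noindent\textbf{Structure of the paper.}
Part~\ref{part:primer} is preparatory and largely standard. Section~\ref{sec:locus} defines $U_n$ and the exceptional curves of Result (B), and Section~\ref{sec:surfaces} attaches a sequence of nef classes to each element of $U_n$. Part~\ref{part:main} contains the new arguments. Section~\ref{sec:rulings} constructs the rulings and describes their monodromy. Section~\ref{sec:count} counts them and proves the main results.

\subsection*{Notation and conventions}

\subsubsection*{Lattice conventions}
The space $\R^{1,n}$ consists of vectors $(b;b_1,\dots,b_n)$, with product $bb'-\sum b_ib_i'$, and $c_1=(3;1,\dots,1)$. We identify $\Z^{1,n}$ with the Picard group of an $n$-fold blow-up of $\CP^2$ by means of total transforms. Classes are pulled back along further blow-ups without comment. An \emph{exceptional class} is the class $e$ of a smoothly embedded sphere with $e^2=-1$ and $c_1\cdot e=1$. The \emph{Cremona move} at $(i,j,l)$ adds $b-b_i-b_j-b_l$ to each of $b,b_i,b_j,b_l$. Cremona moves and permutations of the $b_i$ preserve the set of exceptional classes.

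\subsubsection*{Plane conventions}
For $y,y'\in\R^2$ set
\[
|y|=|y_1|+|y_2|,\qquad y\wedge y'=y_1y_2'-y_2y_1',\qquad \tau_y(y')=y'-(y\wedge y')\,y .
\]
If $y\in\Z^2$, the shear $\tau_y$ lies in $\mathrm{SL}(2;\Z)$. For vectors with non-negative entries set $\langle y,y'\rangle=\min(y_1y_2',\,y_2y_1')$. We call $|y|$ the \emph{size} of $y$.

\subsubsection*{Asymptotic conventions}
The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$ and on a compact set $\K$ of weight vectors. A \emph{dyadic} number is one of $1,2,4,\dots$.

\part{Primer on full fillings and anticanonical pairs}\label{part:primer}

\section{The unobstructed locus}\label{sec:locus}

This section defines the set whose dimension we bound, and recalls why it contains all staircases.

\subsection{Definition and relation to staircases}
Let $\HH_n=\{\omega=(b;b_1,\dots,b_n)\mid \omega^2=1,\ b>0\}$. For $\omega\in\HH_n$ and $A\in\R^{1,n}$ set
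\[
\delta(A)=\sqrt{(\omega\cdot A)^2-A^2}.
\]
This is the distance from $A$ to the line $\R\omega$ in the Euclidean norm $\sqrt{2(\omega\cdot A)^2-A^2}$. These norms are uniformly equivalent when $\omega$ ranges over a compact set.

Suppose that $c_1\cdot\omega\geq2$. Define $z=(u,v)$ and $a(\omega)$ by
\[
u\leq v,\qquad u+v=c_1\cdot\omega,\qquad uv=1,\qquad a(\omega)=v/u .
\]
Start from $(u_0,v_0)=(u,v)$ and set $w_{k+1}=\min(u_k,v_k)$. Obtain $(u_{k+1},v_{k+1})$ by subtracting $w_{k+1}$ from $u_k$ if $u_k>v_k$, and from $v_k$ otherwise. The numbers $w_k$ are the weights of the ellipsoid $E(u,v)$. They tend to $0$, and they are all positive exactly when $a(\omega)$ is irrational. Set
\[
N_k=(b;b_1,\dots,b_n,w_1,\dots,w_k)\in\R^{1,n+k}.
\]
By induction on $k$,
\begin{equation}\label{eq:Nk}
N_k^2=u_kv_k,\qquad c_1\cdot N_k=u_k+v_k,\qquad \omega\cdot N_k=1 .
\end{equation}

\begin{Definition}\label{def:U}
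The \emph{unobstructed locus} $U_n$ consists of the $\omega\in\HH_n$ with $c_1\cdot\omega\geq2$ such that, for all $k\geq0$, the class $N_k$ pairs non-negatively with every exceptional class.
\end{Definition}

Each $w_k$ is a continuous function of $\omega$, so $U_n$ is closed. Some of the $b_i$ may vanish. The symplectic input to the paper is the following known result.

\begin{Theorem}\label{thm:acc}
Let $X$ be a convex toric domain of finite type, a closed toric four-manifold, or a symplectic blow-up of $\CP^2$, scaled so that its weight vector $\omega$ lies in $\HH_n$. If $c_X$ has an infinite staircase, then $c_1\cdot\omega\geq2$, the non-smooth points of $c_X$ accumulate at $a(\omega)$, and $E(\lambda u,\lambda v)$ embeds in $X$ for all $\lambda<1$. Consequently $\omega\in U_n$.
\end{Theorem}

The first assertion is \cite[Theorems~1.4 and~1.13]{CGHMP}; for blow-ups of $\CP^2$ see \cite[Section~1.3]{CGHMP} and \cite[Section~1.2]{CGMM}. The last one follows because the ellipsoid embedding yields a packing of $\CP^2$ by balls of sizes arbitrarily close to the $b_i$ and $w_i$ (cf.\ McDuff~\cite{McD} and Cristofaro-Gardiner~\cite{CG}). Blowing up these balls gives a symplectic form, which is positive on exceptional classes (cf.\ McDuff and Polterovich~\cite{MP} and Li and Liu~\cite{LL}).

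\subsection{Special planes}

\begin{Definition}
A plane in $\R^{1,n}$ is \emph{special} if it is spanned by integral classes $F_1,F_2$ with
\[
F_1^2=F_2^2=0,\qquad F_1\cdot F_2=c_1\cdot F_1=c_1\cdot F_2=2 .
\]
Let $\Sigma_n$ be the set of $\omega\in\HH_n$ with $c_1\cdot\omega\geq2$ that lie on a special plane.
\end{Definition}

\begin{Lemma}\label{lem:special}
The set $\Sigma_n$ is a locally finite union of closed subsets of geodesics of $\HH_n$. It is empty for $n\leq4$.
\end{Lemma}

\begin{proof}
If $\omega=\alpha F_1+\beta F_2\in\Sigma_n$, then $4\alpha\beta=1$ and $2\alpha+2\beta=u+v$. Hence $\omega\cdot F_i\in\{u,v\}$, and $\delta(F_i)=\omega\cdot F_i$. So $F_1,F_2$ are bounded when $\omega$ stays in a compact set, which proves the first claim. The class $F_1+F_2$ has square $4$ and pairs to $4$ with $c_1$. The Hodge index inequality gives $16\geq4(9-n)$, so $n\geq5$.
\end{proof}

\section{Blow-ups at the node of a cubic}\label{sec:surfaces}

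This section realizes the classes $N_k$ as nef classes on explicit surfaces and derives the one estimate that is needed later.

\subsection{The surfaces}
Take a nodal cubic in $\CP^2$ and identify its smooth locus with the group $\C^*$, with a flex as the identity. Let $Y_0$ be the blow-up of $\CP^2$ at $n$ multiplicatively independent points of $\C^*$. The strict transform of the cubic is an irreducible nodal curve in the class $c_1$. Set $d=c_1^2=9-n$.

Label the two branches at the node by the vectors $L_0=(1,0)$ and $R_0=(0,1)$. Fix $\omega\in U_n$. As long as $u_kv_k>0$, let $Y_{k+1}\to Y_k$ be the blow-up of the point where the branches labeled $L_k$ and $R_k$ meet. Label the new exceptional curve $E_{k+1}$ by $L_k+R_k$, and set
\[
(L_{k+1},R_{k+1})=
\begin{cases}(L_k,\,L_k+R_k)&\text{if }u_k>v_k,\\ (L_k+R_k,\,R_k)&\text{otherwise.}\end{cases}
\]
Then $z=u_kL_k+v_kR_k$ for all $k$.

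The labels on $Y_k$ are called its \emph{rays}. List them counterclockwise as $\rho_0=(1,0)$, $\rho_1,\dots,\rho_k$, $\rho_{k+1}=(0,1)$, so that $\rho_j\wedge\rho_{j+1}=1$. For $1\leq j\leq k$ let $D_j$ be the curve labeled $\rho_j$, and let $D_0=D_{k+1}$ be the strict transform of the cubic. For $k\geq1$ these \emph{boundary curves} are smooth and rational, and they form an anticanonical cycle $D$. The total transform of the nodal curve is $D_0+\sum_{j=1}^k|\rho_j|D_j$. Thus
\begin{equation}\label{eq:self}
\rho_{j-1}+\rho_{j+1}=-D_j^2\,\rho_j\quad(1\leq j\leq k),\qquad D_0^2=d-|\rho_1|-|\rho_k| .
\end{equation}

The ray $x$ created in the last step is called the \emph{top ray}. It determines $Y_k$, because a primitive vector has only one path in the Farey tree. The sizes of the rays increase from $\rho_0$ to $x$ and decrease from $x$ to $\rho_{k+1}$. The rays before $x$ have slope at most $v/u$, and those after $x$ have slope at least $v/u$.

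\begin{Lemma}\label{lem:neg}
An irreducible curve $e\not\subset D$ on $Y_k$ with $e^2<0$ is a $(-1)$-curve, and $e\cdot D=1$.
\end{Lemma}

\begin{proof}
By adjunction it suffices to exclude $e\cdot D=0$. In that case $e$ is disjoint from $D$ and comes from a curve on $Y_0$, of class $(m;m_1,\dots,m_n)$ say, whose line bundle is trivial on the nodal curve. Then $3m=\sum m_i$, and the product of the chosen points of $\C^*$ with exponents $m_i$ is $1$. Hence all $m_i$ and $m$ vanish, which is absurd.
\end{proof}

\subsection{Nef classes and areas}
For a ray $y$ of $Y_k$ set $W(y)=\sum_{j=1}^k\langle y,\rho_j\rangle D_j$. This class vanishes for $y=\rho_0$ and $y=\rho_{k+1}$. It is compatible with pull-back, since $\langle y,\cdot\rangle$ is linear between consecutive rays.

The function $\langle y,\cdot\rangle$ is the minimum of two linear functions whose difference is $y\wedge\cdot$. So~\eqref{eq:self} gives, for $1\leq i,j\leq k$,
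\begin{equation}\label{eq:W}
W(\rho_i)\cdot D_j=-\delta_{ij},\qquad W(\rho_i)\cdot D_0=|\rho_i|,\qquad W(y)\cdot W(y')=-\langle y,y'\rangle .
\end{equation}
Comparing coefficients gives $W(L_k+R_k)=W(L_k)+W(R_k)+E_{k+1}$. By induction,
\begin{equation}\label{eq:NW}
N_k=\omega-u_kW(L_k)-v_kW(R_k).
\end{equation}

\begin{Proposition}\label{prop:nef}
If $\omega\in U_n$, then $N_k$ is nef on $Y_k$. In particular, $\omega=N_0$ is nef.
\end{Proposition}

\begin{proof}
By~\eqref{eq:W}, \eqref{eq:NW} and $c_1\cdot\omega=u_k|L_k|+v_k|R_k|$, the number $N_k\cdot D_j$ is $0$, $u_k$, $v_k$ or $u_k+v_k$. Any other curve of negative square represents an exceptional class, by Lemma~\ref{lem:neg}. Finally, $N_k$ and the curves of non-negative square lie in the closed forward light cone.
\end{proof}

For a class $C$ on $Y_k$, call $g(C)=N_k\cdot C$ its \emph{area}. Area is unchanged by pull-back. Write $A_C\in\Z^{1,n}$ for the push-forward of $C$ to $Y_0$, and set $t(C)=\omega\cdot A_C$.

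\begin{Lemma}\label{lem:estimate}
Let $C$ be a class on $Y_k$ with $g(C)\geq0$ and $C\cdot D_j\geq0$ for $1\leq j\leq k$. Let $y^1,\dots,y^s$ list the rays $\rho_1,\dots,\rho_k$, with $\rho_j$ repeated $C\cdot D_j$ times. Then
\begin{gather}
C=A_C-\sum_iW(y^i),\qquad t(C)=g(C)+\sum_i\langle y^i,z\rangle,\label{eq:C}\\
\delta(A_C)^2+\sum_i\langle y^i,z\rangle\,|y^i\wedge z|\leq 2\,t(C)g(C)-C^2 .\label{eq:est}
\end{gather}
\end{Lemma}

\begin{proof}
The class $C-A_C$ lies in the negative definite span of $D_1,\dots,D_k$, so it is determined by its pairings with these curves. This gives the first formula in~\eqref{eq:C}. The second follows from~\eqref{eq:W} and~\eqref{eq:NW}, since $\langle y^i,\cdot\rangle$ is linear on the cone spanned by $L_k$ and $R_k$.

Write $t=t(C)$, $g=g(C)$ and $\beta(y,y')=\langle y,y'\rangle-\langle y,z\rangle\langle y',z\rangle$. Then
\[
\delta(A_C)^2+\sum_{i,i'}\beta(y^i,y^{i'})=t^2-(t-g)^2-C^2\leq2tg-C^2 .
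\]
Since $uv=1$, in the coordinates $\eta=(y_1/u,\,y_2/v)$ we have
\[
\beta(y,y')=\min(\eta_1\eta_2',\,\eta_2\eta_1')-\min(\eta_1,\eta_2)\min(\eta_1',\eta_2').
\]
This is non-negative, and $\beta(y,y)=\langle y,z\rangle|y\wedge z|$.
\end{proof}

\subsection{A curve of unobstructed classes}
The following elementary example gives the lower bound in Result (A).

\begin{Example}\label{ex:curve}
Let $n\geq5$, $F_1=(2;0,1,1,1,1)$ and $F_2=(1;1,0,0,0,0)$, both padded with zeros. We claim that $\omega=\frac12(uF_1+vF_2)$ lies in $U_n$ whenever $0<u\leq v$ and $uv=1$.

Indeed, $\omega^2=1$ and $c_1\cdot\omega=u+v$. Set $F(y)=y_1F_1+y_2F_2-2W(y)$. Then
\[
2N_k=u_kF(L_k)+v_kF(R_k),\qquad F(L_k+R_k)=F(L_k)+F(R_k)-2E_{k+1}.
\]
Call two ordered pairs of classes equivalent if Cremona moves and permutations take one to the other. The move at $(2,3,4)$, followed by a permutation, exchanges $F_1$ and $F_2$. If $E$ is the class of a new blow-up, placed in position $6$, then $F_1+F_2-2E=(3;1,1,1,1,1,2)$. The move at $(1,2,6)$ takes this class to $(2;0,0,1,1,1,1)$ and fixes $F_2$. So $(F_1+F_2-2E,F_2)$ is equivalent to $(F_1,F_2)$, and by symmetry so is $(F_1,F_1+F_2-2E)$.

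By induction, $(F(L_k),F(R_k))$ is equivalent to $(F_1,F_2)$ for all $k$. The class $F_2$ pairs non-negatively with all exceptional classes. Hence so does $N_k$, as claimed.
\end{Example}

\part{Rulings and the dimension bound}\label{part:main}

\section{Rulings at every scale}\label{sec:rulings}

A \emph{ruling} of a rational surface is the class $G$ of a fiber of a morphism to $\CP^1$ with general fiber $\CP^1$. Thus $G$ is nef, $G^2=0$ and $c_1\cdot G=2$. We use two standard facts. The lattice $G^\perp$ is generated by the components of the fibers, and the Picard number is $2+\sum(\nu-1)$, where $\nu$ runs over the numbers of components of the fibers.

This section shows that $Y_k$ has a ruling of small area, and that such a ruling is described by a bounded number of good rational approximations to $z$.

\subsection{Existence of small rulings}

\begin{Lemma}\label{lem:mmp}
Let $Y\neq\CP^2$ be a smooth projective rational surface, and let $N$ be a nef real class with $c_1\cdot N>0$. Then $Y$ has a ruling $G$ with
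\[
N\cdot G\leq \frac{3N^2}{c_1\cdot N}.
\]
\end{Lemma}

\begin{proof}
Write $K=-c_1$. Suppose first that $N$ is ample and rational, and let $h_1$ be the largest number for which $N+h_1K$ is nef. By the cone theorem and the classification of extremal rays on surfaces (cf.\ Koll\'ar and Mori \cite[Theorems~1.28 and~3.7]{KM}), this class vanishes on a $(-1)$-curve or on the fiber of a $\CP^1$-bundle. In the first case contract the curve. The image of $N$ is ample and its threshold $h_2$ is at least $h_1$.

Continue in this way. The result is a morphism $Y\to Y'$, where $Y'$ is a $\CP^1$-bundle or $\CP^2$, and a number $h$ that is at least every $h_i$. If $N'$ is the image of $N$, then $N'+hK_{Y'}$ is nef and vanishes on a fiber or on a line. Let $\varepsilon_i$ be the total transforms of the contracted curves. Then
\[
N+hK=(N'+hK_{Y'})+\sum_i(h-h_i)\varepsilon_i .
\]
Pairing with $N$ gives $h\leq N^2/(c_1\cdot N)$. If $Y'$ is a bundle, its fiber class $G$ has $N\cdot G=2h$. If $Y'=\CP^2$, the pencil of lines through the image of the last contracted curve gives a ruling with $N\cdot G\leq3h$.

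If $N$ is nef and $N^2>0$, approximate it by ample rational classes. The resulting rulings have square zero and bounded pairing with classes near $N$. They therefore form a finite set, and we pass to the limit. If $N^2=0$, apply this to $N+\epsilon N^+$ with $N^+$ ample. We obtain rulings with $(N+\epsilon N^+)\cdot G$ bounded by a constant times $\epsilon$. Again they form a finite set, and one of them has $N\cdot G=0$.
\end{proof}

\begin{Corollary}\label{cor:rational}
The set of $\omega\in U_n$ with $a(\omega)$ rational is countable.
\end{Corollary}

\begin{proof}
Let $k$ be the first index with $u_kv_k=0$. By~\eqref{eq:Nk}, Proposition~\ref{prop:nef} and Lemma~\ref{lem:mmp}, some ruling $G$ has $N_k\cdot G=0$. By the Hodge index theorem $N_k$ is proportional to $G$. Hence $\omega$ is proportional to an integral class.
\end{proof}

\subsection{Cuts and monodromy}\label{sec:cuts}
Let $G$ be a ruling of $Y_k$, with $k\geq1$. Call a boundary curve \emph{horizontal} if it has positive pairing with $G$, and \emph{vertical} otherwise. Since $G\cdot D=2$, there are either two horizontal curves, both sections, or a single one, which is a bisection. The vertical curves form at most two \emph{chains} of consecutive curves, and each chain lies in one fiber. Two chains lie in different fibers, since a section meets a fiber once.

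The components of these fibers that are not boundary curves are called \emph{attached curves}. Let $\mu_j$ and $\mu_e$ be the multiplicities of a vertical curve $D_j$ and of an attached curve $e$ in their fibers. Set $\mu_j=0$ if $D_j$ is horizontal.

\begin{Lemma}\label{lem:fibers}\leavevmode
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item The attached curves are disjoint $(-1)$-curves. Each meets $D$ once, on a vertical curve $D_j$, and has multiplicity $\mu_j$.
\item There are at most $n+2$ attached curves.
\item A reducible fiber that contains no chain consists of two $(-1)$-curves.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:neg}, a component of a reducible fiber that is not a boundary curve is a $(-1)$-curve meeting $D$ once. If two $(-1)$-curves in a fiber meet, their sum has non-negative square, so they make up the whole fiber. This proves (3) and the disjointness in (1). The rest of (1) follows from connectedness of fibers and $G\cdot e=0$.

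There are at least $k-1$ vertical curves, lying in at most two fibers. If there are $s$ attached curves, the formula for the Picard number gives $n+k+1\geq2+(k-1+s-2)$. This proves (2).
\end{proof}

If $e$ is attached to $D_j$ with $0\leq j\leq k$, call $y_e=\rho_j$ its \emph{ray}. Let $\kappa_j$ be the number of curves attached to $D_j$. Suppose that $0\leq j\leq k$ and that at least one of $D_j,D_{j+1}$ is vertical. The \emph{corner vector} $\xi^j\in\Z^2$ is defined by
\[
\rho_j\wedge\xi^j=\mu_j,\qquad \rho_{j+1}\wedge\xi^j=\mu_{j+1}.
\]
Finally, let $S(\xi)=(\xi_2,\ (d-2)\xi_2-\xi_1)$. This map lies in $\mathrm{SL}(2;\Z)$.

\begin{Lemma}\label{lem:transport}
The corner vectors satisfy the following rules.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item If $1\leq j\leq k$ and $D_j$ is vertical, then $\xi^{j-1}=\tau_{\rho_j}^{\kappa_j}(\xi^j)$.
\item If $D_0$ is vertical, then $\xi^k=-S\tau_{\rho_0}^{\kappa_0}(\xi^0)$.
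\item If a chain ends at a horizontal branch with ray $\rho$, the corner vector there is $\pm\rho$.
\end{enumerate}
In particular, all corner vectors are primitive.
\end{Lemma}

\begin{proof}
For a vertical curve, $G\cdot D_j=0$ and Lemma~\ref{lem:fibers} give
\begin{equation}\label{eq:rec}
\mu_{j-1}+\mu_{j+1}+(D_j^2+\kappa_j)\mu_j=0,
\end{equation}
where the neighbors of $D_0$ are $D_k$ and $D_1$. The vector $\tau_{\rho_j}^{\kappa_j}(\xi^j)$ equals $\xi^j-\kappa_j\mu_j\rho_j$. Its wedge product with $\rho_j$ is $\mu_j$. By~\eqref{eq:self} and~\eqref{eq:rec}, its wedge product with $\rho_{j-1}$ is $\mu_{j-1}$. This proves (1).

For (2), note that $\rho_1=(|\rho_1|-1,1)$ and $\rho_k=(1,|\rho_k|-1)$. Hence
\[
\mu_0=\xi^0_2=-\xi^k_1,\qquad \mu_1=(|\rho_1|-1)\mu_0-\xi^0_1,\qquad \mu_k=(|\rho_k|-1)\mu_0+\xi^k_2 .
\]
Substituting in~\eqref{eq:rec} gives $-\xi^k_2=(d-2+\kappa_0)\mu_0-\xi^0_1$, which is (2).

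A section meets a fiber in a component of multiplicity one. A horizontal bisection meets the only chain at both of its ends, so both multiplicities are one as well. This proves (3).
\end{proof}

\begin{Remark}
Lemma~\ref{lem:transport} is the algebraic counterpart of property (C2) of the cartographic homeomorphisms in \cite[Section~5.1]{HSSS}. An attached curve plays the role of a focus-focus point, and $\kappa_j$ counts the cuts that are crossed. Here the cuts need not be parallel, so the shears need not commute.
\end{Remark}

\subsection{Good approximations}
From now on fix a compact set $\K\subset\{\omega\in\HH_n\mid c_1\cdot\omega\geq2\}$. Let $U(\K)$ be the set of $\omega\in U_n\cap\K$ with $a(\omega)$ irrational. For such $\omega$ we have $u\asymp v\asymp1$. Since $|z|\geq2$, the identity $(y\wedge y')z=(z\wedge y')y+(y\wedge z)y'$ gives
\begin{equation}\label{eq:wedge}
|y\wedge y'|\leq|y|\,|y'\wedge z|+|y'|\,|y\wedge z| .
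\end{equation}

Suppose that the top ray $x$ of $Y_k$ labels a horizontal curve for $G$. Let $x'$ be the ray of the other horizontal curve. We take $x'=x$ for a bisection, and $x'=\rho_0$ if the other curve is $D_0$. The \emph{marked rays} of $G$ are $x$, $x'$, $\rho_0$ and the rays of the attached curves. There are at most $n+5$ of them, and all have size at most $|x|$.

\begin{Proposition}\label{prop:scale}
There is a constant $C_0$, depending only on $\K$, with the following property. Let $\omega\in U(\K)$ and let $T$ be sufficiently large, uniformly in $\omega$. Then for some $k\geq1$ there is a ruling $G$ of $Y_k$ for which the top ray $x$ is horizontal and
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item $0<g(G)\leq3/T$ and $\delta(A_G)\leq6$;
\item $t(G)\asymp|x|\lesssim T$ and $|x\wedge z|\lesssim1/T$;
\item every marked ray $y$ satisfies $|y|\,|y\wedge z|\leq C_0$.
\end{enumerate}
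\end{Proposition}

\begin{proof}
Let $l$ be the first index with $\min(u_l,v_l)\leq1/T$. Then $l\geq1$. One of $u_l,v_l$ equals $\min(u_{l-1},v_{l-1})$, so $u_l+v_l>1/T$. Lemma~\ref{lem:mmp} gives a ruling $G$ of $Y_l$ whose area satisfies
\[
g\leq \frac{3u_lv_l}{u_l+v_l}\leq\frac3T .
\]
Moreover $g>0$, because $N_l^2>0$. The classes $G$, $\omega$ and $N_l$ lie in the closed forward light cone. Decomposing the first two along $N_l$ and its orthogonal complement gives $(G\cdot\omega)N_l^2\leq2(G\cdot N_l)(\omega\cdot N_l)$. So $t=t(G)$ satisfies
\[
t\leq\frac{6}{u_l+v_l}\leq6T,\qquad tg\leq18 .
\]

If $D_0$ were the only horizontal curve, \eqref{eq:C} would give $G=A_G$. Then $A_G$ would be a non-zero integral class with $\delta(A_G)=t=g\leq3/T$, which is impossible for large $T$. So we may let $Y_k$ be the surface on which the last horizontal curve is created. The curves contracted by $Y_l\to Y_k$ are vertical, so $G$ is the pull-back of a ruling of $Y_k$, and we work on $Y_k$.

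For $G$, the right-hand side of~\eqref{eq:est} is at most $36$. This completes the proof of (1). If $e$ is an attached curve, then $G-e$ is effective. By Proposition~\ref{prop:nef} we have $0\leq g(e)\leq g$ and $0\leq t(e)\leq t$, so for $e$ the right-hand side of~\eqref{eq:est} is at most $37$. Thus $\langle y,z\rangle|y\wedge z|\leq37$ for every marked ray $y\neq\rho_0$.

For such a ray $\langle y,z\rangle\geq u$, whence $|y\wedge z|\lesssim1$. Since $\max(y_1v,y_2u)=\langle y,z\rangle+|y\wedge z|$, we get $|y|\asymp\langle y,z\rangle$. This proves (3), which is trivial for $\rho_0$. Finally, \eqref{eq:C} gives $t=g+\langle x,z\rangle+\langle x',z\rangle\asymp\langle x,z\rangle\asymp|x|$. Then~\eqref{eq:est} gives $|x\wedge z|\leq2tg/\langle x,z\rangle\lesssim1/T$.
\end{proof}

\begin{Definition}
A ruling as in Proposition~\ref{prop:scale} is a \emph{ruling for $\omega$ at scale $T$}. A primitive vector $y\in\Z^2_{\geq0}$ is \emph{good} for $\omega$ if $|y|\,|y\wedge z|\leq C_0$.
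\end{Definition}

\begin{Lemma}\label{lem:good}\leavevmode
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item For fixed $z$ and $r\geq1$, there are $O(1)$ good vectors of size in $[r,2r)$.
\item To each primitive $y^\circ$ one can assign a set $\Gamma(y^\circ)$ of $O(\log2|y^\circ|)$ vectors with the following property. If $y$ and $y^\circ$ are good for the same $\omega\in U(\K)$ and $|y|\leq|y^\circ|$, then $y\in\Gamma(y^\circ)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A symmetric convex region of area $O(1)$ contains $O(1)$ primitive vectors. Indeed, either its lattice points are collinear or their number is bounded by Pick's formula. For (1), apply this to $\{|y|\leq2r,\ |y\wedge z|\leq C_0/r\}$.

For (2), inequality~\eqref{eq:wedge} gives $|y\wedge y^\circ|\leq2C_0|y^\circ|/|y|$. Let $\Gamma(y^\circ)$ consist of the primitive vectors with $|y|\leq|y^\circ|$ that satisfy this inequality. The same fact shows that there are $O(1)$ of them in each dyadic range of sizes.
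\end{proof}

The next result says that the top ray nearly determines the ruling.

\begin{Proposition}\label{prop:determine}
Let $x$ be a primitive vector of sufficiently large size. Consider all rulings with top ray $x$, for all $\omega\in U(\K)$ and at all scales. Their classes $A_G$ take $O((\log|x|)^{n+3})$ values.
\end{Proposition}

\begin{proof}
All these rulings live on the same surface $Y$. By Lemma~\ref{lem:good}, there are $O((\log|x|)^{n+3})$ possibilities for $x'$ and the numbers $\kappa_j$. Fix these data and let $G,\tilde G$ be two rulings that realize them. It suffices to show that $A_{\tilde G}=\gamma A_G$ for some $\gamma$ in a finite set depending only on $\K$.

Consider the list consisting of $G$, the boundary curves, the attached curves, and the components of the reducible fibers that contain no chain. The number of fibers of the last kind is determined by the Picard number. Each has two components, each of which meets $D$ once on a horizontal curve. If there are two sections, the two components meet different ones. So, by Lemma~\ref{lem:fibers}, the intersection matrix of the list is determined by the data.

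The list generates a subgroup of index at most $2$ in $\Pic(Y)$, since it generates $G^\perp$ and contains a section or a bisection. The intersection form is non-degenerate. Hence matching the lists of $G$ and $\tilde G$ defines an isometry $\gamma$ of $\Pic(Y)\otimes\Q$, and $2\gamma$ is integral. It sends $G$ to $\tilde G$ and fixes each $D_j$. So it restricts to an isometry of $\R^{1,n}=\{D_1,\dots,D_k\}^\perp$, with entries in $\frac12\Z$, that sends $A_G$ to $A_{\tilde G}$.

By Proposition~\ref{prop:scale}, the rays through $A_G$ and $A_{\tilde G}$ meet $\HH_n$ in a fixed compact neighborhood of $\K$. Hence $\gamma$ lies in a fixed compact subset of $\mathrm O(1,n)$, and so in a fixed finite set.
\end{proof}

\section{Counting and the dimension bound}\label{sec:count}

For dyadic $T$, let $\mathcal A(T)$ be the set of vectors of size in $[T,2T)$ that are good for some $\omega\in U(\K)$. Trivially $\#\mathcal A(T)\lesssim T^2$. The aim of this section is to prove the following improvement and to deduce the main results.

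\begin{Theorem}\label{thm:count}
If $\K$ is disjoint from $\Sigma_n$, then for every $\epsilon>0$ there is a constant $C$ with $\#\mathcal A(T)\leq C\,T^{1+\epsilon}$ for all dyadic $T$.
\end{Theorem}

Until the end of its proof, assume that $\K\cap\Sigma_n=\varnothing$ and fix an integer $m\geq2$. The scale $T$ is taken to be large in terms of $\K$ and $m$.

\subsection{Old and young rays}\label{sec:gap}
Let $G$ be a ruling for $\omega\in U(\K)$ at scale $T$. For $0\leq i\leq n+5$ set $H_i=(\log T)^{m^i}$. The $n+6$ open intervals $(T/H_i^m,\,T/H_i)$ are disjoint, so one of them contains the size of no marked ray. Let $H$ be the corresponding $H_i$. Call a marked ray \emph{old} if its size is at most $T/H^m$, and \emph{young} if its size is at least $T/H$. The ray $\rho_0$ is old. Set
\[
B=H^{2n+6},\qquad \|y\|=\frac{|y|}T+T\,|y\wedge z| .
\]
Note that $B$ is at most a fixed power of $\log T$. By~\eqref{eq:wedge},
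\begin{equation}\label{eq:norm}
|y\wedge y'|\leq\|y\|\,\|y'\|,\qquad \|\tau_y^{\pm1}(y')\|\leq(1+\|y\|^2)\|y'\| .
\end{equation}

A young ray $y$ is good and has size $O(T)$, so $\|y\|\lesssim H$. Therefore applying at most $n+2$ shears $\tau_y^{\pm1}$, with $y$ young, to a young ray produces a vector of norm at most $B$. An \emph{old word} is a product of at most $n+3$ factors, each of which is $S^{\pm1}$ or $\tau_y^{\pm1}$ with $y$ old.

\begin{Proposition}\label{prop:dichotomy}
There are an old word $M$ and a primitive vector $\xi\in\Z^2$ with $\|\xi\|\leq B$ such that one of the following holds:
\begin{enumerate}[label=\rm(\Roman*),leftmargin=*]
\item $\xi=My$ for some old ray $y$;
\item $\|M\xi\|\leq B$ and $M\neq\pm\id$.
\end{enumerate}
\end{Proposition}

The proof is split according to the ages of $x$ and $x'$. The assertion $M\neq\pm\id$ is proved separately in Section~\ref{sec:trivial}.

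\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
If $x$ is old, take $\xi=x$ and $M=\id$. Then (I) holds, because $\|x\|\lesssim1$ by Proposition~\ref{prop:scale}.

Suppose that $x$ is young. The rays of size at least $T/H$ form a block $\rho_p,\dots,\rho_q$, with $1\leq p\leq q\leq k$. This block contains the young rays and no old ray.

\emph{Case 1: $x'$ is old.} The cycle $D$ has at least three components, so some chain runs from the curve labeled $x$ to the other horizontal curve. It leaves the block at exactly one corner. By Lemma~\ref{lem:transport}, the vector at this corner is obtained from $\pm x$ by young shears, so its norm is at most $B$. By the same lemma, it is obtained from $\pm x'$ by an old word. (If the chain ends at the branch labeled $\rho_{k+1}$, use $\rho_{k+1}=-S\rho_0$.) Thus (I) holds.

\emph{Case 2: $x'$ is young.} All boundary curves outside the block now belong to one chain. Set $\xi=\xi^{p-1}$ and $\xi'=-\xi^q$. Both are obtained from $\pm x$ or $\pm x'$ by young shears, so both have norm at most $B$. Follow the chain from the corner $p-1$ down to $D_0$, and then from $D_{k+1}=D_0$ down to the corner $q$. Lemma~\ref{lem:transport} gives
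\begin{equation}\label{eq:M}
\xi'=M\xi,\qquad M=M_{\mathrm{right}}\,S\,M_{\mathrm{left}} .
\end{equation}
Here $M_{\mathrm{left}}$ is the product of the shears $\tau_{y_e}$ over the curves $e$ attached to $D_{p-1},\dots,D_0$, applied in that order. Likewise $M_{\mathrm{right}}$ is the product over the curves attached to $D_k,\dots,D_{q+1}$. So $M$ is an old word, and (II) follows from Lemma~\ref{lem:trivial} below.
\end{proof}

\subsection{Trivial monodromy}\label{sec:trivial}
This is the only place where the special planes enter.

\begin{Lemma}\label{lem:trivial}
The matrix $M$ of~\eqref{eq:M} is different from $\pm\id$.
\end{Lemma}

\begin{proof}
The idea is to run the rules of Lemma~\ref{lem:transport} backwards: an arbitrary vector determines formal multiplicities, and hence a class on $Y_0$. Call the attached curves that occur in~\eqref{eq:M} \emph{left} or \emph{right}, and order them as they occur there. Write $A_e$ for their push-forwards. By~\eqref{eq:W}, \eqref{eq:C} and Lemma~\ref{lem:fibers},
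\begin{equation}\label{eq:gram}
c_1\cdot A_e=|y_e|,\qquad A_e\cdot A_{e'}=\langle y_e,y_{e'}\rangle-\delta_{ee'},\qquad \omega\cdot A_e=\langle y_e,z\rangle+g(e).
\end{equation}

\emph{Step 1: a linear family of classes.} Let $\zeta\in\Z^2$, and apply the factors of $M$ to it one at a time. If $\eta$ is the current vector when $e$ is reached, set $\lambda_e=y_e\wedge\eta$ for $e$ left and $\lambda_e=\eta\wedge y_e$ for $e$ right. Thus a left shear subtracts $\lambda_ey_e$ and a right shear adds $\lambda_ey_e$. Let
\[
\zeta^-=M_{\mathrm{left}}\zeta,\qquad \zeta^+=S\zeta^-,\qquad \zeta'=M\zeta,\qquad \lambda_0=\zeta^-_2=\zeta^+_1 .
\]
Then
\begin{equation}\label{eq:sums}
\zeta=\zeta^-+\sum_{\mathrm{left}}\lambda_ey_e,\qquad \zeta'=\zeta^++\sum_{\mathrm{right}}\lambda_ey_e,\qquad \zeta^-_1+\zeta^+_2=(d-2)\lambda_0 .
\end{equation}
Define a linear map $F\colon\Z^2\to\Z^{1,n}$ by $F(\zeta)=\lambda_0c_1+\sum_e\lambda_eA_e$. We claim that
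\begin{equation}\label{eq:F}
c_1\cdot F(\zeta)=\zeta_1+\zeta_2+\zeta_1'+\zeta_2',\qquad F(\zeta)^2=(\zeta_1+\zeta_1')\zeta_2+(\zeta_2+\zeta_2')\zeta_1' .
\end{equation}

The first formula is immediate from~\eqref{eq:gram} and~\eqref{eq:sums}. For the second, let $e$ be a left curve with ray $y$, and let $\eta$ be the current vector when $e$ is reached. We have $\langle y_{e'},y\rangle=(y_{e'})_2\,y_1$ for $e'=e$ and for the left curves after $e$. For all the other curves, $\langle y_{e'},y\rangle=(y_{e'})_1\,y_2$. Summing with~\eqref{eq:sums},
\[
F(\zeta)\cdot A_e=y_1\eta_2+y_2(\zeta_1-\eta_1+\zeta_1')-y\wedge\eta=y_2(\zeta_1+\zeta_1').
\]
In the same way, $F(\zeta)\cdot A_e=y_1(\zeta_2+\zeta_2')$ for a right curve. Therefore
\[
F(\zeta)^2=(\zeta_1+\zeta_1')\Big(\lambda_0+\sum_{\mathrm{left}}\lambda_e(y_e)_2\Big)+(\zeta_2+\zeta_2')\Big(\lambda_0+\sum_{\mathrm{right}}\lambda_e(y_e)_1\Big),
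\]
and~\eqref{eq:sums} gives the claim.

\emph{Step 2: the actual multiplicities.} Take $\zeta=\xi$. Then $\lambda_0=\mu_0\geq1$ and $\lambda_e=\mu_e\geq1$. We have $\langle y_e,z\rangle=u(y_e)_2$ for left curves and $\langle y_e,z\rangle=v(y_e)_1$ for right ones. So $s=\omega\cdot F(\xi)$ satisfies
\begin{equation}\label{eq:s}
2\leq\mu_0(u+v)\leq s=u\xi_2+v\xi_1'+\theta,\qquad \theta=\sum_e\mu_eg(e).
\end{equation}
The curves $e$ lie in one fiber, all of whose components have non-negative area. Hence $0\leq\theta\leq g(G)\leq3/T$.

\emph{Step 3: conclusion.} Recall that $|u\xi_2-v\xi_1|=|\xi\wedge z|\leq B/T$. If $M=-\id$, then~\eqref{eq:s} gives $2\leq(B+3)/T$, which is false for large $T$.

Suppose that $M=\id$. By~\eqref{eq:F} we have $F(\zeta)^2=4\zeta_1\zeta_2$ and $c_1\cdot F(\zeta)=2(\zeta_1+\zeta_2)$. Thus $F_1=F(1,0)$ and $F_2=F(0,1)$ span a special plane. Using $uv=1$ and~\eqref{eq:s},
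\[
\delta(F(\xi))^2=s^2-(s-\theta)^2+(\xi\wedge z)^2\leq2s\theta+(B/T)^2 .
\]
So $F(\xi)/s=\omega+o(1)$ as $T\to\infty$, uniformly in $\omega$.

Next, \eqref{eq:s} and the bound on $\xi\wedge z$ give $|\xi|\lesssim s$. Hence $F_1\cdot F(\xi)/s=2\xi_2/s$ and $F_2\cdot F(\xi)/s=2\xi_1/s$ are $O(1)$. Since $\delta(F_i)=|\omega\cdot F_i|$, it follows that $\omega\cdot F_i=O(1)$. So $(F_1,F_2)$ belongs to a finite set that depends only on $\K$. The corresponding special planes are at positive distance from $\K$, while $F(\xi)/s$ lies on one of them. For large $T$ this is a contradiction.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $c\in\mathcal A(T)$. Choose $\omega\in U(\K)$ for which $c$ is good, and a ruling for $\omega$ at scale $T$. Then $\|c\|\lesssim1$. Let $H$, $B$, $M$ and $\xi$ be as in Section~\ref{sec:gap}, and let $y^\circ$ be an old ray of largest size. Then $y^\circ\in\mathcal A(T/Q)$ for some dyadic $Q\geq H^m$.

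We fix $H$ and $y^\circ$ and count the possible $c$. All old rays lie in $\Gamma(y^\circ)$. So there are $O((\log T)^{n+4})$ possibilities for $M$ together with the ray $y$ of alternative (I).

\emph{Step 1: adapted coordinates.} Complete $y^\circ$ to a basis $(y^\circ,y^\bullet)$ of $\Z^2$ with $|y^\bullet|\leq|y^\circ|$, choosing $y^\bullet$ in terms of $y^\circ$ alone. Define the \emph{height} of a vector to be the largest absolute value of its coordinates in this basis. If $\|y\|\leq\lambda$, then $|y\wedge y^\circ|\lesssim\lambda Q$ by~\eqref{eq:wedge}. The other coordinate of $y$ is at most $(|y|+|y\wedge y^\circ|\,|y^\bullet|)/|y^\circ|\lesssim\lambda Q$ in absolute value. Thus $c$ has height $O(Q)$ and $\xi$ has height $O(BQ)$.

By~\eqref{eq:norm} we have $|\xi\wedge c|\lesssim B$. So $c$ lies on one of $O(B)$ lattice lines parallel to the primitive vector $\xi$. If $\xi$ has height in $[r,2r)$, this leaves
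\begin{equation}\label{eq:lines}
O\big(B(1+Q/r)\big)
\end{equation}
possibilities for $c$ once $\xi$ is given.

\emph{Step 2: the two alternatives.} In alternative (I), the vector $\xi$ is determined by $M$ and $y$. So there are $O(BQ)$ possibilities for $c$.

In alternative (II), the quadratic form $\zeta\mapsto\zeta\wedge M\zeta$ is not identically zero, because $M$ is not a scalar. By~\eqref{eq:norm}, its value at $\xi$ is an integer of absolute value at most $B^2$. A non-zero polynomial of degree at most two has $O(r)$ integral zeros of height less than $2r$. So there are $O(B^2r)$ possible vectors $\xi$ of height in $[r,2r)$. Multiply by~\eqref{eq:lines} and sum over dyadic $r\lesssim BQ$. This leaves $O(B^4Q\log T)$ possibilities for $c$.

\emph{Step 3: induction on the scale.} Since $\log T\leq H\leq Q^{1/m}$, the number of $c$ with given $H$ and $y^\circ$ is
\[
O\big((\log T)^{n+5}B^4Q\big)=O\big(Q^{1+(9n+29)/m}\big).
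\]
Choose $m$ so that $(9n+29)/m\leq\epsilon/2$. There are $n+6$ values of $H$. Hence, for all large $T$,
\[
\#\mathcal A(T)\lesssim\sum_{Q}Q^{1+\epsilon/2}\,\#\mathcal A(T/Q),
\]
where $Q$ runs over the dyadic numbers in $[\log T,T]$.

Suppose that the bound of the theorem holds with constant $C$ at all scales below $T$. Then $\#\mathcal A(T)\lesssim CT^{1+\epsilon}(\log T)^{-\epsilon/2}$. This gives $\#\mathcal A(T)\leq CT^{1+\epsilon}$ as soon as $T$ exceeds a threshold that does not depend on $C$. Choosing $C$ to cover the finitely many smaller scales completes the induction.
\end{proof}

\subsection{Proof of the main results}

\begin{Theorem}\label{thm:main}
For every $n\geq0$ the following hold.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item $\dim U_n\leq1$, with equality if $n\geq5$.
\item $\dim\{a(\omega)\mid\omega\in U_n\smallsetminus\Sigma_n\}\leq\frac12$.
\item For every $a\geq1$, the set $\{\omega\in U_n\mid a(\omega)=a\}$ is empty or has dimension $0$.
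\end{enumerate}
\end{Theorem}

\begin{proof}
By Corollary~\ref{cor:rational}, we may ignore the classes with rational accumulation point. Let $\K$ be compact and $\omega\in U(\K)$. Choose a ruling for $\omega$ at each large dyadic scale $T$, and let $x$ be its top ray. Since $0<|x\wedge z|\lesssim1/T$ and $z$ has irrational slope, $|x|\to\infty$ as $T\to\infty$.

Let $r$ be the dyadic number with $r\leq|x|<2r$, so that $x\in\mathcal A(r)$. By Proposition~\ref{prop:scale}, $\omega$ lies within $O(1/r)$ of the point where the ray through $A_G$ meets $\HH_n$. Also
\[
|a(\omega)-x_2/x_1|=\frac{|x\wedge z|}{ux_1}\lesssim r^{-2}.
\]

Suppose that $\K\cap\Sigma_n=\varnothing$. By Theorem~\ref{thm:count} and Proposition~\ref{prop:determine}, for each large dyadic $r$ there is a family of at most a constant times $r^{1+2\epsilon}$ balls of radius $O(1/r)$, such that every point of $U(\K)$ is covered for infinitely many $r$. Since $\sum_r r^{1+2\epsilon-s}$ converges for $s>1+2\epsilon$, we get $\dim U(\K)\leq1$. In the same way, at most a constant times $r^{1+\epsilon}$ intervals of length $O(r^{-2})$ cover each accumulation point infinitely often. So $\dim a(U(\K))\leq\frac12$.

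By Lemma~\ref{lem:special}, the set $U_n\smallsetminus\Sigma_n$ is covered by countably many such $\K$, and $\dim\Sigma_n\leq1$. This proves (2) and the inequality in (1). Equality for $n\geq5$ follows from Example~\ref{ex:curve}.

For (3), let $\K$ be any compact set. The number $a$ determines $z$. By Lemma~\ref{lem:good}, there are $O(1)$ possible top rays for each $r$. By Proposition~\ref{prop:determine}, the covering above then uses $O((\log r)^{n+3})$ balls of radius $O(1/r)$. Hence the dimension is $0$.
\end{proof}

\begin{Corollary}\label{cor:generic}
For every $n\geq1$, the set $\HH_n\smallsetminus U_n$ is open and has full measure in $\HH_n$. No convex toric domain of finite type, closed toric four-manifold or blow-up of $\CP^2$ whose normalized weight vector lies in this set has an infinite staircase.
\end{Corollary}

\begin{proof}
The set $U_n$ is closed. For $n\geq2$ it has measure zero by Theorem~\ref{thm:main}(1). For $n=1$, the set $\Sigma_1$ is empty, and $\omega\mapsto a(\omega)$ is locally bi-Lipschitz away from finitely many points. So Theorem~\ref{thm:main}(2) gives $\dim U_1\leq\frac12$. The last statement is Theorem~\ref{thm:acc}.
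\end{proof}

\end{document}
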